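\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{condition}[definition]{Condition}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\z}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\binj}{complete${}^*$}

\begin{document}
\title{A classification of complete objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gray showed that, in a pointed exact protomodular category with centers, a complete (respectively proto-complete) object is the product of a strong-complete object and an abelian complete (respectively proto-complete) object. We prove this without protomodularity, for exact subtractive categories with centers and for all pointed congruence modular varieties. We also determine exactly which of these products are complete and which are proto-complete. In Gray's setting, when normal subobjects have normal centralizers, the complete objects turn out to be precisely the products of a strong-complete and an abelian complete object. We show that, for arbitrary semi-abelian categories, both halves of this last statement are false.
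\end{abstract}

\section{Introduction}

A group is complete when its center is trivial and all of its automorphisms are inner. By a theorem of Baer \cite{Baer}, these are the groups which are retracts of every group containing them as a normal subgroup. R\'edei \cite{Redei} and Peremans \cite{Peremans} studied the weaker requirement that a group be a direct factor of its holomorph. Such a group is either complete or of the form $S\times\z{2}$ with $S$ complete, and Peremans showed that the products which occur are those where $S$ has no subgroup of index $2$.

J.~R.~A.~Gray \cite{Gray} placed these properties in pointed categories. He calls an object $X$ \emph{complete} if all kernels with domain $X$ have a retraction. He calls it \emph{proto-complete} if this holds for kernels of split epimorphisms, and \emph{strong-complete} if for these the retraction is moreover unique. His main theorem \cite[Theorem 4.16]{Gray} concerns a complete (respectively proto-complete) object of a pointed protomodular category. If it has a center, and if certain quotients exist, as they do in an exact category, then it is a product $S\times A$ with $S$ strong-complete and $A$ abelian and complete (respectively proto-complete). In the other direction he obtains a sufficient condition for such a product to be complete, assuming that centralizers of normal subobjects are normal and that $\hom(S,A)=\{0\}$ \cite[Proposition 4.17]{Gray}.

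The main purpose of this paper is to turn this decomposition into a classification, and to do so without protomodularity. Let $\C$ be an exact subtractive category (for instance a pointed exact Mal'tsev category) or a pointed congruence modular variety. Let $X$ be an object with a center; in the case of varieties every object has one. We prove (Theorem \ref{thm:main}):
\begin{enumerate}[(i)]
\item $X$ is proto-complete if and only if $X\cong S\times A$, where $S$ is strong-complete, $A$ is abelian and proto-complete, and $S$ is characteristic in $X$;
\item $X$ is complete if and only if $X\cong S\times A$, where $S$ is strong-complete, $A$ is abelian and complete, and $A$ is characteristic in $X$;
\item $X$ is complete if and only if $X$ is proto-complete and its center is complete.
\end{enumerate}
For groups, (i) gives the theorem of Peremans. From (ii) we deduce that Gray's hypothesis $\hom(S,A)=\{0\}$ can be deleted, so that under his assumption on centralizers the complete objects are exactly the products $S\times A$ (Corollary \ref{cor:centralizers}).

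The argument in \cite{Gray} rests on the fact that a split extension whose kernel has a retraction is a product. This is not available outside the protomodular context. We replace it by the fact, proved in Section \ref{sec:translations}, that any two retractions of the kernel differ by a translation by the center.

There is closely related work in universal algebra. Davey and Kov\'acs \cite{DK} proved that a directly indecomposable absolute retract in a congruence modular variety is abelian or centerless. Ouwehand \cite[Theorem 4.3]{Ouwehand} proved that every absolute retract is the product of an abelian and a centerless algebra, provided that the variety satisfies the commutator identity (C1). For pointed varieties our results remove (C1) and apply to all proto-complete algebras (Corollary \ref{cor:varieties}).

One would like to say simply that in every semi-abelian category the complete objects are the products of a strong-complete and an abelian complete object. In Section \ref{sec:counter} we disprove both halves of this statement (Theorems \ref{thm:nocenter} and \ref{thm:noconverse}). Thus neither the existence of the center nor the word ``characteristic'' can be omitted from (i) and (ii). We also show there that ``exact'' cannot be weakened to ``regular'', and that ``subtractive'' cannot be replaced by ``unital''.

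\section{Preliminaries}

Throughout, $\C$ is a pointed category with finite limits; see \cite{BB} for general background. We use generalized elements: $x\in X$ stands for a morphism with codomain $X$, and the elements occurring in one formula have a common domain. When $\C$ is regular we also use existential quantifiers, which are interpreted by regular images. An element is then said to exist if it does so after composing with a regular epimorphism, and a total single-valued relation is the graph of a morphism.

A monomorphism is \emph{protosplit} if it is the kernel of a split epimorphism, and \emph{normal} if it is a kernel. It is \emph{Bourn-normal} if it is the zero class $\{y\mid (0,y)\in R\}$ of an equivalence relation $R$ on its codomain. Each of these properties implies the next, and the last two agree when $\C$ is exact. All three pass from $n$ to $n\times 1_T$, and the last two are preserved by binary intersections.

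\begin{definition}[{\cite[Definition 4.1]{Gray}}]
An object $X$ is \emph{proto-complete}, \emph{complete} or \emph{\binj} if, respectively, all protosplit, all normal or all Bourn-normal monomorphisms with domain $X$ have a retraction. It is \emph{strong-complete} if each protosplit monomorphism with domain $X$ has exactly one retraction.
\end{definition}

As in \cite{CM,Gray}, a subobject $u:U\to X$ is \emph{characteristic} if $nu$ is Bourn-normal whenever $n:X\to Y$ is. An object is \emph{abelian} if it carries an internal abelian group structure. We regard $S$ and $A$ as subobjects of $S\times A$ via $\langle 1,0\rangle$ and $\langle 0,1\rangle$.

The category $\C$ is \emph{subtractive} in the sense of Z.~Janelidze \cite{ZJ1,ZJ2} if every relation $R\leq U\times V$ satisfies
\begin{equation}\label{eq:sub}
(u,v)\in R\ \text{ and }\ (u,0)\in R\quad\Longrightarrow\quad (0,v)\in R.
\end{equation}
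Pointed Mal'tsev categories, and hence pointed protomodular categories, are subtractive. A pointed variety is subtractive exactly when it has a term $s$ with $s(x,x)=0$ and $s(x,0)=x$, as in Ursini \cite{Ursini}.

We need the following facts about a congruence modular variety \cite{FM,Gumm}.
\begin{enumerate}[(M1)]
\item If $p:X\times B\to W$ is a homomorphism and $p(x,b)=p(x,b')$, then $p(x',b)=p(x',b')$ for all $x'$. The same holds with the factors interchanged. This is a case of Gumm's shifting lemma.
\item The commutator of congruences is symmetric, distributes over joins, and satisfies $[\eta,\theta]\leq\eta\wedge\theta$. The center $\zeta$ of an algebra is the largest congruence with $[\zeta,1]=0$. If $\eta\leq\theta$ and $[\theta,1]\leq\eta$, then $\theta/\eta$ lies in the center of the quotient by $\eta$.
\item There is a term $d$ satisfying $d(x,x,y)=y$ with the following property. In any algebra $X$ with center $\zeta$, we have $d(u,v,v)=u$ whenever $u\mathrel\zeta v$, and $d$ is a homomorphism from $\{(u,v,w)\in X^3\mid u\mathrel\zeta v\}$ to $X$. See \cite[Theorem 5.5 and Proposition 5.7]{FM}.
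\end{enumerate}
Suppose the variety is pointed and $u\mathrel\zeta v$. Applying the term $d$ coordinatewise to the triples $(u,v,0)$, $(v,v,0)$, $(v,v,v)$ gives $(u,v,v)$. Hence (M3) yields
\begin{equation}\label{eq:d}
d(d(u,v,0),0,v)=u.
\end{equation}

\section{Translations and centers}\label{sec:translations}

\begin{definition}
A \emph{translation} of $X$ over $B$ is a morphism $t:X\times B\to X$ with $t(x,0)=x$. It is \emph{trivial} if $t=\pi_1$. We write $T(X,B)$ for the set of translations of $X$ over $B$. A \emph{center} of $X$ is an object $Z(X)$ representing the contravariant functor $T(X,-)$.
\end{definition}

The set $T(X,B)$ is a monoid, naturally in $B$, with $(tt')(x,b)=t(t'(x,b),b)$. The object $X$ has trivial center exactly when all its translations are trivial. In a unital category, and in particular in a pointed protomodular one, $t\mapsto t(0,-)$ is a bijection from $T(X,B)$ to the set of central morphisms $B\to X$. So there $Z(X)$ is the usual center.

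Our proofs will use the following properties of $\C$.

\begin{condition}\label{cond}\
\begin{enumerate}[(i)]
\item If $t\in T(X,B)$ and $t(x,b)=x$, then $t(x',b)=x'$ for all $x'\in X$.
\item If $A$ is abelian and $p:S\times A\to W$ has kernel $\langle 1,0\rangle$, then $p$ and $\pi_2$ have the same kernel pair.
\item If $\kappa:X\to Y$ is the kernel of a split epimorphism $\alpha:Y\to B$, and $r$ and $r'$ are retractions of $\kappa$, then $r'=t\langle r,\alpha\rangle$ for some $t\in T(X,B)$.
\end{enumerate}
\end{condition}

Parts (i) and (ii) are close to properties studied by Hoefnagel \cite{Hoefnagel} and by Hoefnagel and Z.~Janelidze \cite{HJ}. The main point is (iii).

\begin{proposition}\label{prop:subtractive}
A subtractive category satisfies Condition \ref{cond} (i) and (ii). If it is regular, then it also satisfies (iii).
\end{proposition}

\begin{proof}
(i) Suppose $t(x,b)=x$. The relation $\{(x,b)\mid t(x,b)=x\}$ contains $(x,b)$ and $(x,0)$, so $t(0,b)=0$ by \eqref{eq:sub}. The relation $\{(b,(x',w))\mid t(x',b)=w\}$ therefore contains $(b,(0,0))$ as well as $(b,(x',t(x',b)))$. By \eqref{eq:sub}, $t(x',b)=t(x',0)=x'$.

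(ii) The relation $\{(s,(a,w))\mid p(s,a)=w\}$ contains $(s,(a,p(s,a)))$ and $(s,(0,0))$. Hence $p(s,a)=p'(a)$, where $p'=p(0,-)$ has trivial kernel. If $p'(a)=p'(a')$, then $\{(u,v)\mid p'(u+v)=p'(u)\}$ contains $(a,a'-a)$ and $(a,0)$. Thus $p'(a'-a)=0$ and $a=a'$.

(iii) Write $[x,x',b]$ to mean that $(x,x',b)$ lies in the image of $\langle r,r',\alpha\rangle:Y\to X\times X\times B$. We begin with two observations.
\begin{enumerate}[(a)]
\item $[x,x',0]$ holds if and only if $x=x'$. This is because $\kappa$ is the kernel of $\alpha$.
\item For every $b$ there exist $m$ and $l$ with $[0,m,b]$ and $[l,0,b]$. Indeed, as $\alpha$ is a split epimorphism, the relation $\{(x,b)\mid\exists x'\,[x,x',b]\}$ contains $(x,b)$ for some $x$. It contains $(x,0)$ by (a), and hence it contains $(0,b)$. The existence of $l$ follows by symmetry.
\end{enumerate}
Define a relation $Q$ by
\[
Q(x,b,x')\iff \exists\, b',m:\quad [x,x',b'],\quad [0,m,b'],\quad [0,m,b].
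\]
We will show that $Q$ is the graph of the required translation.

First, $Q(x,0,x')$ implies $x=x'$. In this case $m=0$ by (a), so that $[x,x',b']$ and $[0,0,b']$. Then \eqref{eq:sub} gives $[x,x',0]$, and (a) applies.

To see that $Q$ is single-valued, consider
\[
P=\{(b,(x',x''))\mid \exists x:\ Q(x,b,x')\text{ and }Q(x,b,x'')\}.
\]
By (b), $P$ contains $(b,(0,0))$ for every $b$: take $x=l$ and $b'=b$. So if $P$ contains $(b,(x',x''))$, then it contains $(0,(x',x''))$. The previous paragraph then gives $x'=x''$.

To see that $Q$ is total, let $x\in X$ and $b\in B$, and choose $m$ with $[0,m,b]$. The relation $\{(v,u)\mid\exists b'\,[u,v,b']\}$ contains $(m,m)$ and $(m,0)$, and hence $(0,m)$. This means that $[m,0,b_1]$ for some $b_1$. Now consider
\[
P'=\{(k,(x,m))\mid\exists\, b',x':\ [x,x',b']\text{ and }[k,m,b']\}.
\]
It contains $(m,(x,m))$, with $b'=0$. By (b) it also contains $(m,(0,0))$, with $b'=b_1$. Hence it contains $(0,(x,m))$, which gives an $x'$ with $Q(x,b,x')$.

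Thus $Q$ is the graph of a morphism $t:X\times B\to X$ with $t(x,0)=x$. Finally, for $y\in Y$, taking $b'=\alpha y$ and using (b) shows that $Q(ry,\alpha y,r'y)$. That is, $r'=t\langle r,\alpha\rangle$.
\end{proof}

\begin{proposition}\label{prop:modular}
Every pointed congruence modular variety satisfies Condition \ref{cond}.
\end{proposition}

\begin{proof}
Part (i) is (M1) with $p=t$ and $b'=0$. In (ii), the equality $p(s,0)=p(0,0)$ and (M1) give $p(s,a)=p'(a)$, where $p'=p(0,-)$. If $p'(a)=p'(a')$, then (M1) applied to $(u,v)\mapsto p'(u+v)$ gives $p'(-a+a')=p'(-a+a)=0$, and so $a=a'$.

For (iii), regard $X$ as a subalgebra of $Y$ and let $\beta$ be a section of $\alpha$. Let $\eta$, $\eta'$ and $\gamma$ be the kernel congruences of $r$, $r'$ and $\alpha$. Then $X$ is a class of $\gamma$ on which $\eta$ and $\eta'$ are trivial. It follows that
\[
\delta=(\eta\wedge\gamma)\vee(\eta'\wedge\gamma)
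\]
is trivial on $X$. By modularity, $\delta=((\eta\wedge\gamma)\vee\eta')\wedge\gamma$. If $(y,y')\in\eta\wedge\gamma$, then $(r'y,r'y')\in\delta$, because $r'y\mathrel{\eta'}y$, $y'\mathrel{\eta'}r'y'$ and $r'y,r'y'\in X$. Hence $r'y=r'y'$, and we have shown that $\eta\wedge\gamma\leq\eta'$.

Since $y\mathrel{\eta'}r'y\mathrel\gamma 0$ for all $y$, we have $\eta'\vee\gamma=1$. Therefore
\[
[\eta\vee\eta',1]=[\eta,\eta']\vee[\eta,\gamma]\vee[\eta',1]\leq\eta'.
\]
By (M2), $r'$ maps $\eta\vee\eta'$ into the center $\zeta$ of $X$. As $y\mathrel\eta ry$, we obtain $r'y\mathrel\zeta ry$ for all $y$.

By (M3), $h(y)=d(r'y,ry,0)$ defines a homomorphism $Y\to X$. It vanishes on $X$ and takes values in the class $0/\zeta$. For $y\in Y$ the element $d(y,\beta\alpha y,0)$ lies in $X$, so $d(hy,h\beta\alpha y,0)=0$. By \eqref{eq:d} it follows that $hy=h\beta\alpha y$. Put $t(x,b)=d(h\beta b,0,x)$. This is a translation by (M3), and \eqref{eq:d} gives $t(ry,\alpha y)=d(hy,0,ry)=r'y$.
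\end{proof}

\begin{lemma}\label{lem:group}
Suppose $\C$ satisfies Condition \ref{cond}. Then each $T(X,B)$ is an abelian group. If $X$ has a center, then $Z(X)$ is an abelian object acting freely on $X$. Writing $x+a$ for this action, each translation has the form $t(x,b)=x+h(b)$ for a unique $h:B\to Z(X)$.
\end{lemma}

\begin{proof}
Part (iii) of the condition, with $\alpha=\pi_2$, $r=t$ and $r'=\pi_1$, shows that each $t\in T(X,B)$ has a left inverse. So $T(X,B)$ is a group.

Given $t,t'\in T(X,B)$, let $u\in T(X,B\times B)$ be the commutator of the translations induced by $t$ and $t'$ along the two projections. Then $u(x,b,0)=x=u(x,0,b')$. Hence $((x,b),b')\mapsto(u(x,b,b'),b)$ is a translation of $X\times B$ over $B$, and it fixes $(x,0)$ for every $b'$. By (i) it is trivial. So $u$ is trivial, and restricting to the diagonal gives $tt'=t't$.

By the Yoneda lemma, $Z(X)$ is an internal abelian group, and the universal translation $X\times Z(X)\to X$ is an action with the stated property. If $x+a=x$, then by (i) the translation corresponding to $a$ is trivial, and so $a=0$.
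\end{proof}

\begin{lemma}\label{lem:centers}
Let $S$ be an object and $A$ an abelian object of $\C$.
\begin{enumerate}[(i)]
\item If $S$ is strong-complete, then it is proto-complete with trivial center. The converse holds under Condition \ref{cond} (iii).
\item Under Condition \ref{cond} (i), every translation of $A$ satisfies $t(a,b)=a+t(0,b)$.
\item Under Condition \ref{cond} (i), if $S$ has trivial center, then $A$, acting by addition on the second factor, is the center of $S\times A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A translation of $S$ is a retraction of the protosplit monomorphism $\langle1,0\rangle:S\to S\times B$. This gives the first claim, and the second is immediate.

(ii) The translation $(a,b)\mapsto t(a,b)-t(0,b)$ fixes $0$ for every $b$, and so is trivial.

(iii) Let $t$ be a translation of $S\times A$ over $B$. Its first component is a translation of $S$ over $A\times B$. Its second component is a translation of $A$ over $S\times B$. By (ii) it follows that $t((s,a),b)=(s,a+h(s,b))$ for some $h$, and $h(s,0)=0$. The translation $((s,a),b)\mapsto(s,a+h(s,b)-h(0,b))$ fixes $0$, and so is trivial. Thus $t((s,a),b)=(s,a+h(0,b))$, and $h(0,-)$ is determined by $t$.
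\end{proof}

\begin{proposition}\label{prop:varieties}
In a pointed variety satisfying Condition \ref{cond}, every algebra has a center.
\end{proposition}

\begin{proof}
Let $t_1\in T(X,B_1)$ and $t_2\in T(X,B_2)$. The translation
\[
(x,(b_1,b_2))\mapsto t_1(t_2(x,b_2),b_1)
\]
restricts to both of them. So the subalgebras $t(0,B)$ of $X$, for $t$ ranging over all translations, form a directed family. Let $Z$ be its union.

If $t_1(0,b_1)=t_2(0,b_2)$, then Condition \ref{cond} (i), applied to the translation $(x,(b_1,b_2))\mapsto t_1^{-1}(t_2(x,b_2),b_1)$, shows that $t_1(x,b_1)=t_2(x,b_2)$ for all $x$. Hence the formula $x+t(0,b)=t(x,b)$ defines a map $X\times Z\to X$. It is a homomorphism on each $X\times t(0,B)$, and so it is a translation. Every $t$ is induced from it by $t(0,-):B\to Z$. This morphism is the only one inducing $t$, since $0+a=a$ for $a\in Z$.
\end{proof}

In a pointed congruence modular variety, (M3) and the proof of Proposition \ref{prop:modular} show that $Z(X)$ is the class $0/\zeta$. By \eqref{eq:d}, it is trivial exactly when $\zeta$ is.

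\section{Complete objects}

We first prove the decomposition theorem and then decide which products occur. The following lemma is part of \cite[Proposition 4.12]{Gray}, whose proof does not use protomodularity for this part.

\begin{lemma}\label{lem:factor}
If $X\times T$ is proto-complete, complete or \binj{}, then so is $X$.
\end{lemma}

\begin{proof}
If $r$ is a retraction of $n\times1_T$, then $\pi_1r\langle1,0\rangle$ is a retraction of $n$.
\end{proof}

The split extension used in the next proof is the one used in \cite[Theorem 4.16]{Gray}.

\begin{theorem}\label{thm:decomposition}
Let $\C$ be a regular category satisfying Condition \ref{cond}, and let $X$ be a proto-complete object with a center $Z$. Suppose that the orbit relation of the diagonal action of $Z$ on $X\times X$ is a kernel pair, as is always the case when $\C$ is exact. Then $X\cong S\times Z$ with $S$ strong-complete.
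\end{theorem}

\begin{proof}
The action is free, so its orbit relation is an equivalence relation. Let $q:X\times X\to E$ be the quotient. Factor $q\langle1,1\rangle$ as a regular epimorphism $c:X\to B$ followed by a monomorphism $\beta$. The kernel pair of $c$ is the orbit relation of $Z$ on $X$. Hence $c\pi_1=\alpha q$ for some $\alpha:E\to B$, and $\alpha\beta=1_B$.

We claim that $\kappa=q\langle0,1\rangle$ is the kernel of $\alpha$. Clearly $\alpha\kappa=0$. If $q(0,y)=q(0,y')$, then $0+a=0$ and $y'=y+a$ for some $a\in Z$. By freeness $a=0$, so $\kappa$ is a monomorphism. If $\alpha q(x,y)=0$, then $x=0+a$ for some $a$, and $q(x,y)=\kappa(y-a)$. Since $q$ is a regular epimorphism, this proves the claim.

Let $r$ be a retraction of $\kappa$. Since $rq(0,y)=y$, Lemma \ref{lem:group} gives a morphism $g:X\to Z$ with $rq(x,y)=y-g(x)$. As $q(x+a,y+a)=q(x,y)$ and the action is free,
\[
g(x+a)=g(x)+a.
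\]
Let $S$ be the kernel of $g$. The morphism $S\times Z\to X$ given by $(s,a)\mapsto s+a$ is an isomorphism, with inverse $x\mapsto(x-g(x),g(x))$. Under it, $Z$ acts on the second factor only.

A translation $t$ of $S$ gives the translation $((s,a),b)\mapsto(t(s,b),a)$ of $X$. This is induced by the action of $Z$, so it fixes the first coordinate, and $t$ is trivial. Thus $S$ has trivial center. It is proto-complete by Lemma \ref{lem:factor}, and hence strong-complete by Lemma \ref{lem:centers}.
\end{proof}

The next lemma holds in any pointed category with finite limits. It extends the argument of \cite[Proposition 4.7]{Gray}.

\begin{lemma}\label{lem:sigma}
Suppose $S$ has trivial center and $X=S\times A$ is proto-complete. For every Bourn-normal monomorphism $n:X\to Y$ there is a morphism $\sigma:Y\to S$ with $\sigma n=\pi_1$. In particular, strong-complete objects are \binj{}.
\end{lemma}

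\begin{proof}
Let $n$ be the zero class of $R$. The morphism $X\to R$ given by $x\mapsto(0,nx)$ is the kernel of the first projection $R\to Y$, which is a split epimorphism. It therefore has a retraction $\rho$. Since $(nx,nx')\in R$ for all $x,x'\in X$, the formula
\[
(s,(x,a))\mapsto\pi_1\rho(nx,n(s,a))
\]
defines a translation of $S$ over $X\times A$. This translation is trivial, so $\sigma(y)=\pi_1\rho(y,y)$ satisfies $\sigma n=\pi_1$. For the last claim take $A=0$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose $\C$ satisfies Condition \ref{cond} (i). Let $S$ be strong-complete, let $A$ be abelian, and let $n:S\times A\to Y$ be Bourn-normal. If $n\langle0,1\rangle$ has a retraction, then so does $n$.
\end{lemma}

\begin{proof}
Let $\rho$ be a retraction of $n\langle0,1\rangle$. By Lemma \ref{lem:centers} (ii), $\rho n(s,a)=a+h(s)$ for some $h:S\to A$. After composing $n$ with the automorphism $(s,a)\mapsto(s,a-h(s))$, we may assume that $\rho n=\pi_2$.

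Now $n\langle1,0\rangle$ is the intersection of $n$ with the kernel of $\rho$, so it is Bourn-normal. By Lemma \ref{lem:sigma} it has a retraction $\sigma$. The composite $\sigma n$ is a translation of $S$ over $A$, and hence equals $\pi_1$. Thus $\langle\sigma,\rho\rangle n=1$.
\end{proof}

\begin{theorem}\label{thm:complete}
Suppose $\C$ satisfies Condition \ref{cond} (i), as does any subtractive category. For a strong-complete object $S$ and an abelian object $A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $S\times A$ is \binj{};
\item $S\times A$ is proto-complete and $A$ is \binj{};
\item $A$ is \binj{} and characteristic in $S\times A$.
\end{enumerate}
The equivalence of (a) and (b) also holds with ``complete'' in place of ``\binj{}''.
\end{theorem}

\begin{proof}
Lemma \ref{lem:factor} shows that (a) implies (b). Suppose $S\times A$ is proto-complete and $n:S\times A\to Y$ is Bourn-normal. With $\sigma$ as in Lemma \ref{lem:sigma}, $n\langle0,1\rangle$ is the intersection of $n$ with the kernel of $\sigma$. It is therefore Bourn-normal, and it is normal if $n$ is. So (b) implies (c), and Lemma \ref{lem:glue} shows that (c) implies (a). The same arguments, applied to normal $n$, prove the last claim.
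\end{proof}

\begin{theorem}\label{thm:proto}
Let $\C$ be an exact category satisfying Condition \ref{cond}. Let $S$ be strong-complete and let $A$ be abelian. Then $X=S\times A$ is proto-complete if and only if $A$ is proto-complete and $S$ is characteristic in $X$.
\end{theorem}

\begin{proof}
Suppose $X$ is proto-complete. Then so is $A$, by Lemma \ref{lem:factor}. Let $n:X\to Y$ be the zero class of $R$, let $\rho:R\to X$ be as in the proof of Lemma \ref{lem:sigma}, and put $f=\pi_2\rho$. Consider
\[
R_2=\{(y,y',y'')\mid (y,y')\in R\text{ and }(y',y'')\in R\}.
\]
The split epimorphism $R_2\to R$ which forgets $y''$ has kernel $x\mapsto(0,0,nx)$. Both $\rho(y,y'')$ and $\rho(y',y'')$ define retractions of this kernel. By Condition \ref{cond} (iii) and Lemma \ref{lem:centers} (iii), the difference $f(y,y'')-f(y',y'')$ depends only on $(y,y')$. It therefore equals $f(y,y')-f(y',y')$. It follows that $\delta(y,y')=f(y,y')-f(y,y)$ satisfies
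\[
\delta(y,y)=0,\qquad \delta(y,y'')=\delta(y,y')+\delta(y',y''),\qquad \delta(0,nx)=\pi_2x.
\]
So the kernel of $\delta:R\to A$ is an equivalence relation on $Y$ with zero class $n\langle1,0\rangle$. Hence $S$ is characteristic.

Conversely, suppose $A$ is proto-complete and $S$ is characteristic. Let $\kappa:X\to Y$ be the kernel of a split epimorphism $\alpha:Y\to B$. Then $\kappa\langle1,0\rangle$ is the zero class of an equivalence relation $R$. By intersecting, we may assume that $R$ is contained in the kernel pair of $\alpha$. Let $q:Y\to Y'$ be the quotient by $R$, and write $\alpha=\alpha'q$. Then $\alpha'$ is a split epimorphism; let $K$ be its kernel.

The induced morphism $p:X\to K$ is a pullback of $q$, so it is a regular epimorphism. Its kernel is $\langle1,0\rangle$. By Condition \ref{cond} (ii) we may identify $p$ with $\pi_2:X\to A$. Since $A$ is proto-complete, $K\to Y'$ has a retraction. Composing it with $q$ gives a retraction of $\kappa\langle0,1\rangle$. By Lemma \ref{lem:glue}, $\kappa$ has a retraction.
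\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be an exact subtractive category or a pointed congruence modular variety, or more generally a pointed exact category satisfying Condition \ref{cond}. Let $X$ be an object of $\C$.
\begin{enumerate}[(i)]
\item $X$ is proto-complete and has a center if and only if $X\cong S\times A$, where $S$ is strong-complete, $A$ is abelian and proto-complete, and $S$ is characteristic in $S\times A$.
\item $X$ is complete and has a center if and only if $X\cong S\times A$, where $S$ is strong-complete, $A$ is abelian and complete, and $A$ is characteristic in $S\times A$.
\item If $X$ has a center, then $X$ is complete if and only if $X$ is proto-complete and $Z(X)$ is complete.
\end{enumerate}
In (i) and (ii) we have $A\cong Z(X)$ and $S\cong X/Z(X)$, and both factors are characteristic. If $\C$ is a variety, then every object has a center.
\end{theorem}

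\begin{proof}
Condition \ref{cond} holds by Propositions \ref{prop:subtractive} and \ref{prop:modular}, and complete objects are \binj{} by exactness. A proto-complete object with a center is a product $S\times A$ with $S$ strong-complete and $A$ abelian, by Theorem \ref{thm:decomposition}. Conversely, every such product has center $A$ by Lemma \ref{lem:centers}, and the quotient by its action is $S$.

Now (i) follows from Theorem \ref{thm:proto}, while (ii) and (iii) follow from Theorem \ref{thm:complete}. The proofs of these theorems show that both factors of a proto-complete $S\times A$ are characteristic. The last claim is Proposition \ref{prop:varieties}.
\end{proof}

\begin{corollary}\label{cor:centralizers}
Let $\C$ be a pointed protomodular category in which each Bourn-normal monomorphism has a Bourn-normal centralizer. Then the product of a strong-complete object and an abelian \binj{} object is \binj{}. If $\C$ is exact, then its complete objects are precisely the products of a strong-complete object and an abelian complete object.
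\end{corollary}

\begin{proof}
Every object has a center, namely the centralizer of its identity morphism. Let $n:X\to Y$ be Bourn-normal. As observed in the proof of \cite[Proposition 4.17]{Gray}, the composite $Z(X)\to X\to Y$ is the intersection of $n$ with its centralizer, and so is Bourn-normal. Thus centers are characteristic. Now apply Lemma \ref{lem:centers} (iii) and Theorems \ref{thm:complete} and \ref{thm:main}.
\end{proof}

The corollary applies to every action accessible semi-abelian category \cite{BJ,CMan}. The following example is not covered by \cite[Proposition 4.17]{Gray}.

\begin{example}
Consider the variety of groups defined by $x^6=1$ and $[x^2,y^2]=1$. In any member $G$, the squares generate a normal subgroup $G^2$ of exponent dividing $3$. A subgroup of order $2$ therefore embeds in the vector space $G/G^2$, and so is a retract of $G$. Hence $\z{2}$ is complete in this variety. The symmetric group $S_3$ belongs to the variety and is strong-complete. So $S_3\times\z{2}$ is complete there, although $\hom(S_3,\z{2})\neq\{0\}$.
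\end{example}

\begin{remark}
A group is proto-complete in the category of all groups exactly when it is a direct factor of its holomorph. The abelian proto-complete groups are $0$ and $\z{2}$ \cite[Proposition 4.22]{Gray}. A group $S$ is characteristic in $S\times\z{2}$ if and only if $\hom(S,\z{2})=\{0\}$. So Theorem \ref{thm:main} (i) specializes to the theorem of Peremans.
\end{remark}

\begin{corollary}\label{cor:varieties}
Let $\V$ be a pointed variety which is subtractive or congruence modular. Every proto-complete algebra in $\V$, and in particular every absolute retract, is the product of an abelian algebra and an algebra with trivial center. Every complete algebra in $\V$ is strong-complete if and only if $0$ is the only abelian complete algebra.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{thm:main}, since by Lemma \ref{lem:centers} an abelian strong-complete object is zero.
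\end{proof}

\section{Counterexamples}\label{sec:counter}

We now show that the hypotheses of Theorem \ref{thm:main} cannot be dropped. The first two examples concern subtractivity and exactness.

\begin{example}
The variety of idempotent monoids is exact and unital. Let $X=\{1,a,b,z\}$, where $ab=a$, $ba=b$ and $z$ is absorbing.

Suppose $X$ is the kernel of $\alpha:Y\to B$. In an idempotent monoid $uv=1$ implies $u=v=1$, so $Y\setminus X$ is closed under multiplication by arbitrary elements of $Y$. Sending all of $Y\setminus X$ to $z$ therefore defines a retraction, and $X$ is complete.

Multiplication $X\times\{1,z\}\to X$ is a non-trivial translation, so $X$ is not strong-complete. Being non-commutative of order $4$, it is directly indecomposable. So $X$, whose center is $\{1,z\}$, is not even the product of a commutative and a strong-complete monoid.
\end{example}

\begin{example}
Let $D$ be the dihedral group of order $8$, and let $\C$ be the category of groups which embed in a power of $D$. This category is regular and protomodular, and it has centers.

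Suppose $D\leq Y\leq D^I$. Some projection is non-trivial on the center of $D$. Since every non-trivial normal subgroup of $D$ contains the center, this projection is bijective on $D$. Hence $D$ is a retract of $Y$, and $D$ is \binj{} in $\C$. However, $D$ is directly indecomposable and non-abelian, and its center is not trivial.
\end{example}

\begin{theorem}\label{thm:nocenter}
There is a semi-abelian category containing a complete object which is not the product of a strong-complete object and an abelian object.
\end{theorem}

\begin{proof}
Fix a field, and let $\D$ be the category of graded Lie algebras $L=L_0\oplus L_1$ with $[L_0,L_0]=0=[L_1,L_1]$ and $[L_0,L_1]\subseteq L_1$. It is equivalent to a variety of Lie algebras with an additional linear operator, and so is semi-abelian. The functor $F:\D\to\Vect$ given by $F(L)=L_0$ has $V\mapsto V\oplus0$ as both a left and a right adjoint. It therefore preserves limits and colimits.

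Let $\C$ be the following subcategory of $\D\times\Vect^{\mathbb N}$. Its objects are the families $(L,(V_n))$ with $V_n=F(L)$ for all but finitely many $n$. Its morphisms are the families $(f,(f_n))$ with $f_n=F(f)$ for all but finitely many $n$. For a finite diagram in $\C$, and for any cone or cocone on it, all but finitely many vector space components are obtained by applying $F$ to the $\D$-component. Hence $\C$ has finite limits and finite colimits, computed componentwise. The inclusion into the semi-abelian category $\D\times\Vect^{\mathbb N}$ preserves them and reflects isomorphisms. It follows that $\C$ is semi-abelian.

Let $L$ have basis $h\in L_0$ and $e\in L_1$, with $[h,e]=e$. This Lie algebra has trivial center and only inner derivations. So a Lie algebra containing $L$ as an ideal is the product of $L$ and its centralizer. If $L$ is a graded ideal, then its centralizer is graded as well. Thus $L$ is complete in $\D$.

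Put $X=(L,(F(L))_n)$, and let $(\kappa,(\kappa_n))$ be a normal monomorphism with domain $X$. Choose a retraction $r$ of $\kappa$. Put $r_n=F(r)$ whenever $\kappa_n=F(\kappa)$, and let $r_n$ be any linear retraction of $\kappa_n$ for the finitely many other $n$. This gives a retraction in $\C$, so $X$ is complete.

Suppose $X\cong S\times A$ with $A$ abelian. The $\D$-component of $A$ is an abelian direct factor of $L$, and so is zero. Hence $A_n=0$, and $S_n\neq0$, for some $n$. Let $B$ be the object with $S_n$ in position $n$ and zero in every other position. Addition in position $n$, together with projection in the others, is a non-trivial translation $S\times B\to S$. So $S$ is not strong-complete.
\end{proof}

By Theorem \ref{thm:main}, this object $X$ has no center. We do not know whether there is such an example in a semi-abelian category with all small limits and colimits.

In the last example, the action of $b$ is the reduction modulo $2$ of an action which Cigoli and Montoli \cite{CM} used to show that derived subobjects need not be characteristic. What matters here is the variety it generates.

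\begin{theorem}\label{thm:noconverse}
There is a variety of commutative non-associative algebras over $\mathbb F_2$ containing a strong-complete algebra $S$ and an abelian complete algebra $A$ such that $\hom(S,A)=\{0\}$ and $S\times A$ is not proto-complete.
\end{theorem}

\begin{proof}
Let $Y$ be the commutative algebra with basis $e,a,b$ and products
\[
e^2=e,\qquad ea=a^2=0,\qquad be=a,\qquad ba=e,\qquad b^2=b.
\]
Let $\V$ be the variety generated by $Y$; it is semi-abelian and locally finite. Let $S$, $A$ and $N$ be the spans of $e$, of $a$, and of $e$ and $a$. Then $A$ is abelian, $\hom(S,A)=\{0\}$, and $N\cong S\times A$ is the kernel of a split epimorphism $Y\to Y/N\cong S$.

\emph{Subalgebras and ideals of $Y$.} Suppose $W\neq N$ is a two-dimensional subalgebra. Then $W\cap N$ is a one-dimensional subalgebra, so it is $S$ or $A$, because $(e+a)^2=e$. Moreover $W$ contains $b+n$ for some $n\in N$, and $(b+n)(W\cap N)\subseteq W\cap N$. This is impossible, since $(b+n)a=e\notin A$ and $(b+n)e=a+ne\notin S$. So $N$ is the only two-dimensional subalgebra.

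It follows that $Y$ has no one-dimensional ideal. Indeed, adding the span of $b$ to such an ideal, if it lies in $N$, or the span of $a$, if it does not, would give another two-dimensional subalgebra. Hence the ideals of $Y$ are $0$, $N$ and $Y$. In particular $N\to Y$ has no retraction, and $S\times A$ is not proto-complete. We also see that each non-zero subalgebra of $Y$ is isomorphic to $Y$, $S$, $A$ or $S\times A$.

\emph{Every finite subdirectly irreducible $M\in\V$ is isomorphic to $Y$, $S$ or $A$.} We use the standard method of minimal representations (compare \cite[Chapter 10]{FM}). Write $M=T/K$, where $T$ is a subdirect product of algebras $Y_1,\dots,Y_m\in\{Y,S,A\}$ and $m$ is as small as possible. If $m=1$ the claim is clear, so suppose $m\geq2$.

Let $J$ be the least non-zero ideal of $M$, and let $T_i$ be the ideal of those elements of $T$ which vanish outside coordinate $i$. By minimality $T_i\not\subseteq K$, so the image of each $T_i$ in $M$ contains $J$. Since $T_1T_2=0$, we have $J^2=0$. On the other hand, the $i$th projection identifies the ideals of $T$ contained in $T_i$ with ideals of $Y_i$. So, for each $i$, the algebra $J$ is isomorphic to a quotient $I/I'$ of ideals of $Y_i$. When $Y_i$ is $Y$ or $S$, every non-zero quotient of this kind has non-zero multiplication. Hence every $Y_i$ is $A$. Then $M$ has zero multiplication and, being subdirectly irreducible, is isomorphic to $A$.

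\emph{Every one-dimensional ideal $L$ of an algebra $M\in\V$ is a retract of $M$.} Suppose first that $M$ is finite, and let $K$ be maximal among the ideals with $K\cap L=0$. Then $M/K$ is subdirectly irreducible, and its least non-zero ideal is the image of $L$. Since $Y$ has no one-dimensional ideal, $M/K$ is one-dimensional. So $L\to M/K$ is an isomorphism.

In general, $M$ is the directed union of its finite subalgebras containing $L$. Their sets of retractions onto $L$ form a directed inverse system of finite non-empty sets. Its limit is non-empty, and an element of the limit is a retraction of $M$ onto $L$.

Thus $S$ and $A$ are complete in $\V$. Finally, a translation $t$ of $S$ satisfies $t(0,y)\,e=t((0,y)(e,0))=0$. Hence $t(0,y)=0$ and $t$ is trivial. By Lemma \ref{lem:centers}, $S$ is strong-complete.
\end{proof}

\end{document}
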